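# A short proof of the uniqueness of noncommutative quasi-resolutions in dimensions two and three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qin, Wang and Zhang proved that any two noncommutative quasi-resolutions of a noetherian locally finite graded algebra are Morita equivalent in Gelfand–Kirillov dimension two, and derived equivalent in dimension three. We give a short proof that uses only Hom–tensor adjunction, long exact sequences, and the classical Morita and tilting theorems. The proof needs no grading. For abstract dimension functions it also removes their hypotheses on Tor.

## 1. Introduction

### Definitions and statement

All algebras are left and right noetherian algebras over a field $k$, which acts centrally on bimodules. We write $\operatorname{Hom}_R$ for maps of right modules and $\operatorname{Hom}_{R^{\rm op}}$ for maps of left modules. A bimodule is *finite* if it is finitely generated on both sides.

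Fix a function $\partial$ on the left and right modules over the algebras considered, with $\partial(0)=-\infty$ and $\partial(X)\in[0,\infty]$ for $X\neq0$. We assume two properties.

* **(D1)** If $Y$ is isomorphic to a subquotient of some $X^n$, then $\partial(Y)\le\partial(X)$.
* **(D2)** If a bimodule is finitely generated on one side, then its dimension on that side is at least its dimension on the other side.

Both are implied by [QWZ, Hypothesis 1.3]. Both also hold for Gelfand–Kirillov dimension over arbitrary algebras [KL, Chapter 5]. Indeed, (D1) is immediate from the definition. For (D2), let $X$ be an $(R,R')$-bimodule and $W$ any finite-dimensional subspace with $WR'=X$. For each finite-dimensional $V\subseteq R$ there is a finite-dimensional $V'\subseteq R'$ with $VW\subseteq WV'$, and then $V^nW\subseteq W(V')^n$ for all $n$.

Fix $d\in\mathbb N$. By (D2), a finite bimodule has the same dimension on both sides. Call it *small* if this dimension is at most $d-2$. A *pseudo-isomorphism* is a map of finite bimodules with small kernel and cokernel. Write $\sim$ for the equivalence relation generated by pseudo-isomorphisms.

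The *grade* of an $R$-module $X$ is $j(X)=\inf\{i:\operatorname{Ext}^i(X,R)\ne0\}$. The algebra $R$ is *Auslander regular* if it has finite global dimension and, for every finitely generated left or right module $X$ and every $i$, all submodules of $\operatorname{Ext}^i(X,R)$ have grade at least $i$. It is *$\partial$-Cohen–Macaulay* if $j(X)+\partial(X)=\partial(R)$ for all such $X\neq 0$.

**Definition** ([QWZ, Definitions 0.5 and 3.2]). Let $\partial(A)=d$. A *noncommutative quasi-resolution* (NQR) of $A$ is an Auslander regular $\partial$-Cohen–Macaulay algebra $B$ with $\partial(B)=d$, together with finite bimodules ${}_BM_A$ and ${}_AN_B$ such that
$$M\otimes_AN\sim B,\qquad N\otimes_BM\sim A .$$

In place of $X\sim Y$, [QWZ] asks for bimodule maps $X\to P\leftarrow Y$ whose kernels and cokernels have dimension at most $d-2$. This implies $X\sim Y$, since $P$ can be replaced by the sum of the two images.

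**Theorem.** *Let $\partial$ satisfy (D1) and (D2). Let $B$ and $C$ be NQRs of an algebra $A$ with $\partial(A)=d$.*

1. *If $d\le2$, then $B$ and $C$ are Morita equivalent.*
2. *If $d=3$, then $B$ and $C$ are derived equivalent.*

### Previous results

Qin, Wang and Zhang proved the Theorem for locally finite $\mathbb N$-graded algebras and graded bimodules, with $\partial=\operatorname{GKdim}$ [QWZ, Theorem 0.6]. They also proved it for exact dimension functions satisfying (D2), under an extra condition $\gamma_{d-2,1}$ and, for $d=3$, a condition $\gamma_{0,0}$ [QWZ, Theorems 4.2 and 6.6]. Here $\gamma_{n,i}$ says that $\operatorname{Tor}_0,\dots,\operatorname{Tor}_i$ against a finite bimodule preserve finitely generated one-sided modules of dimension at most $n$. Their work extends theorems on noncommutative crepant resolutions due to Van den Bergh [VdB], Iyama–Reiten [IR] and Iyama–Wemyss [IW]. The proof in [IW] is short, but it localizes over a commutative base ring, which is not available here.

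Analogues for graded isolated singularities, where one works modulo finite-dimensional modules, were proved by He–Ye [HY] in dimension two and by Li–Wu [LW] in dimensions two and three. Chen–Li–Wu [CLW] develop Morita theory for general quotient categories. They show that, for a Morita context, the $\operatorname{Tor}_1$ condition follows from conditions on $\operatorname{Tor}_0$ and on the trace ideals. The only earlier proof of the full [QWZ, Theorem 0.6] that I know is the original one.

### What is new

As in [IR, IW, QWZ], we construct a bimodule $U$ and show that it is a progenerator or a tilting module. The new contribution is an elementary argument for each of the three main steps.

| Step | In [QWZ] | Here |
|---|---|---|
| Computing endomorphism rings | Equivalences of quotient categories and Gabber's maximality principle (Lemmas 3.5, 3.10, 3.12, 3.13) | One adjunction (Lemma 3) |
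| Making $U$ finite and a second syzygy on both sides | Purity, section functors, and comparison of left and right Gabber closures (§§1–2, Lemma 3.7, Proposition 3.9) | Taking a single dual (Proposition 4) |
| Proving $\operatorname{Ext}^1(U,U)=0$ | Two spectral sequences, a theory of depth, and an acyclicity lemma (Proposition 2.18, §§5–6) | Splitting an extension directly (Lemma 5) |

The main idea is to compute endomorphism rings *before* arranging any reflexivity. Once they are known, the left and right duals of the bimodule coincide for formal reasons, and this common dual is $U$.

The statement is also stronger, because the $\gamma$-conditions and the exactness of $\partial$ are not assumed. In particular, [QWZ, Theorem 0.6] holds for all noetherian algebras, graded or not.

The pairings used in §3 come from classical Morita theory. For related uses of grade conditions in Morita contexts, see Buchweitz [Bu].

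### Results quoted

Beyond basic homological algebra we use two classical theorems. Let $U$ be a finitely generated right $B$-module, and let $\operatorname{add}U$ be the class of direct summands of the modules $U^n$.

* **Morita's theorem.** If $U$ is projective and $B\in\operatorname{add}U$, then $B$ and $\operatorname{End}_B(U)$ are Morita equivalent.
* **The tilting theorem** [Ha, CPS, Ri]. Suppose that $\operatorname{pd}U\le1$, that $\operatorname{Ext}_B^1(U,U)=0$, and that there is an exact sequence $0\to B\to U_0\to U_1\to0$ with $U_0,U_1\in\operatorname{add}U$. Then $B$ and $\operatorname{End}_B(U)$ are derived equivalent.

## 2. Small bimodules

From now on $A$, $B$ and $C$ are as in the Theorem. Let $R$ be $B$ or $C$, and let $X$ be a finitely generated left or right $R$-module. The Cohen–Macaulay and Auslander conditions give
$$\partial(X)\le d-n\iff \operatorname{Ext}^i(X,R)=0\ \text{ for all } i<n, \tag{1}$$
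$$\partial(\operatorname{Ext}^i(X,R))\le d-i. \tag{2}$$

By (D1) and (1), the finitely generated $R$-modules of dimension at most $d-2$ are closed under subquotients and extensions. If $X\ne0$ has projective dimension $p$, which is finite, then $\operatorname{Ext}^p(X,R)\neq0$, so $p\le d$ by (2). Hence
$$\operatorname{gldim}R\le d. \tag{3}$$

**Lemma 1.** *Tensoring on either side with a finite bimodule preserves smallness and the relation $\sim$.*

*Proof.* Let ${}_RK_{R'}$ and ${}_{R'}Z_{R''}$ be finite. Resolving ${}_{R'}Z$ by finitely generated free modules shows that $\operatorname{Tor}_i^{R'}(K,Z)$ is a subquotient of some $K^n$ as a left module. Resolving $K_{R'}$ shows that it is a subquotient of some $Z^m$ as a right module. So it is a finite bimodule, and it is small if $K$ or $Z$ is small.

A pseudo-isomorphism factors as a surjection with small kernel followed by an injection with small cokernel. By the long exact Tor sequence, each factor is still a pseudo-isomorphism after tensoring. ∎

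**Lemma 2.** *Let $R$ be $B$ or $C$, and let $X,Y$ be finite $(R,R)$-bimodules.*

*(a) If $f:X\to Y$ is a pseudo-isomorphism, then $f^*:\operatorname{Hom}_R(Y,R)\to\operatorname{Hom}_R(X,R)$ is bijective.*

*(b) If $X\sim R$, then there is a pseudo-isomorphism $X\to R$.*

*Proof.* For (a), factor $f$ through its image and apply (1), with $n=2$, to its kernel and cokernel.

For (b), note that the bijection $f^*$ in (a) is a bimodule map. So it matches the elements that commute with $R$, and these are the bimodule maps into $R$. Since smallness is closed under subquotients and extensions, a bimodule map $g:Y\to R$ is a pseudo-isomorphism if and only if $gf$ is. Thus the existence of a pseudo-isomorphism to $R$ is invariant under $\sim$. ∎

## 3. The bimodule

Finite bimodules ${}_BT_C$ and ${}_CS_B$ form an *inverse pair* if $T\otimes_CS\sim B$ and $S\otimes_BT\sim C$. This notion is unchanged by interchanging $(B,T)$ with $(C,S)$, and by passing to opposite algebras. Given an inverse pair, Lemma 2(b) provides pseudo-isomorphisms
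$$\phi:T\otimes_CS\to B,\qquad \psi:S\otimes_BT\to C .$$
We need no compatibility between $\phi$ and $\psi$. Put $I=\operatorname{im}\psi$, so that $C/I$ is small.

Call $T$ *reduced* if it has no nonzero small sub-bimodule. Call it *balanced* if the natural maps $B\to\operatorname{End}_C(T)$ and $C^{\rm op}\to\operatorname{End}_{B^{\rm op}}(T)$ are bijective.

**Lemma 3.** *Let $(T,S)$ be an inverse pair with $T$ reduced. Then the map $T\to\operatorname{Hom}_B(S,B)$, $t\mapsto\phi(t\otimes-)$, is injective, and $T$ is balanced.*

*Proof.* Let $K$ be the kernel of this map. The composite
$$(\ker\phi)\otimes_BT\longrightarrow T\otimes_CS\otimes_BT\xrightarrow{\,1\otimes\psi\,}T$$
has small source by Lemma 1, so it is zero. For $x\in K$ and $s\in S$ we have $x\otimes s\in\ker\phi$, and hence $x\,\psi(s\otimes t)=0$ for all $t\in T$. So $K$ is a finitely generated right $C/I$-module. It is therefore small, and so $K=0$.

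This embedding and adjunction give maps
$$B\longrightarrow\operatorname{End}_C(T)\hookrightarrow\operatorname{Hom}_C(T,\operatorname{Hom}_B(S,B))\cong\operatorname{Hom}_B(T\otimes_CS,B).$$
The composite is $b\mapsto b\phi$, which is bijective by Lemma 2(a). Hence $B\to\operatorname{End}_C(T)$ is bijective. Passing to opposite algebras shows that $C^{\rm op}\to\operatorname{End}_{B^{\rm op}}(T)$ is bijective too. ∎

By a *second syzygy* we mean the kernel of a map between finitely generated free modules.

**Proposition 4.** *There is an inverse pair $(T,U)$ such that ${}_CU_B$ is balanced and is a second syzygy on each side.*

*Proof.* Let $(B,M,N)$ and $(C,M',N')$ be the two NQRs. Put $T=M\otimes_AN'$ and $S=M'\otimes_AN$. By Lemma 1,
$$T\otimes_CS=M\otimes_A(N'\otimes_CM')\otimes_AN\sim M\otimes_AN\sim B,$$
and likewise $S\otimes_BT\sim C$. Replace each of $T$ and $S$ by its quotient by a maximal small sub-bimodule. They still form an inverse pair, and both are now reduced. By Lemma 3, $T$ is balanced.

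Define $U=\operatorname{Hom}_C(T,C)$. Since $T$ is balanced, exchanging the two variables gives an isomorphism of $(C,B)$-bimodules
$$U\cong\operatorname{Hom}_C\big(T,\operatorname{Hom}_{B^{\rm op}}(T,T)\big)\cong\operatorname{Hom}_{B^{\rm op}}\big(T,\operatorname{Hom}_C(T,T)\big)\cong\operatorname{Hom}_{B^{\rm op}}(T,B).$$
Explicitly, $u\in U$ corresponds to the map $\hat u:T\to B$ determined by
$$\hat u(t)\,t'=t\,u(t')\qquad(t,t'\in T). \tag{4}$$
Thus $U$ is the dual of both $T_C$ and ${}_BT$. Dualizing finite free presentations of these two modules shows that $U$ is a second syzygy on each side. In particular $U$ is finite. It is reduced, because by (1) a small bimodule has no nonzero map to a free module.

Lemma 3, applied to $S$, identifies $S$ with a sub-bimodule of $U$ via $s(t)=\psi(s\otimes t)$. Applying $s$ to (4) gives
$$s(t)\,u=s\,\hat u(t)\in S\qquad(s\in S,\ t\in T,\ u\in U).$$
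So $IU\subseteq S$, and $U/S$ is small. Hence $U\sim S$, and $(T,U)$ is an inverse pair. Lemma 3, applied to $U$, shows that $U$ is balanced. ∎

## 4. Proof of the Theorem

Take $(T,U)$ as in Proposition 4. By (3), $U$ has projective dimension at most $\max(0,d-2)$ on each side.

**Lemma 5.** *If $d=3$, then $\operatorname{Ext}^1_B(U,U)=0=\operatorname{Ext}^1_{C^{\rm op}}(U,U)$.*

*Proof.* By passing to opposite algebras, it suffices to treat $E=\operatorname{Ext}^1_B(U,U)$. We regard $E$ as a right $C$-module through the first variable.

Choose an exact sequence of right $B$-modules
$$0\to U\to B^a\to B^b\to Y\to0. \tag{5}$$
As a left $B$-module, $\operatorname{Ext}^1_B(U,B)\cong\operatorname{Ext}^3_B(Y,B)$ is finitely generated, and it has dimension at most $0$ by (2). By (D2), $\operatorname{Ext}^1_B(U,B)$ also has dimension at most $0$ as a right $C$-module. Since $\operatorname{pd}U_B\le1$, a surjection $B^n\to U$ induces a surjection $\operatorname{Ext}_B^1(U,B)^n\to E$. Hence $\partial(E_C)\le0$.

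Now let $0\to U\xrightarrow{\,i\,}X\to U\to0$ be an extension of right $B$-modules. Applying $F=\operatorname{Hom}_B(U,-)$ gives an exact sequence of right $C$-modules
$$0\to C\xrightarrow{F(i)}F(X)\to\mathfrak a\to0,$$
where $\mathfrak a$ is the kernel of the connecting map $C\to E$. Since $C/\mathfrak a$ embeds in $E$, (1) gives
$$\operatorname{Ext}^1_C(\mathfrak a,C)\cong\operatorname{Ext}^2_C(C/\mathfrak a,C)=0.$$
So $F(i)$ has a left inverse $r$.

To transfer this splitting to $i$, put $G=\operatorname{Hom}_C(T,-)$. A pseudo-isomorphism $T\otimes_CU\to B$ induces a natural map of right $B$-modules
$$\eta_Z:Z\longrightarrow\operatorname{Hom}_B(T\otimes_CU,Z)\cong GF(Z).$$
It is bijective for $Z=B$ by Lemma 2(a). It is therefore bijective for $Z=U$, by (5) and the left exactness of $GF$. By naturality, $\eta_U^{-1}\circ G(r)\circ\eta_X$ is a left inverse of $i$. So every extension splits, and $E=0$. ∎

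*Proof of the Theorem.* Since $U$ is balanced, $C\cong\operatorname{End}_B(U)$, and the functor $\operatorname{Hom}_{C^{\rm op}}(-,U)$ sends ${}_CU$ to $B_B$. This functor also sends finitely generated projective left $C$-modules into $\operatorname{add}U_B$.

If $d\le2$, then $U$ is projective on both sides. Hence $B\in\operatorname{add}U_B$, and Morita's theorem applies.

If $d=3$, apply the functor to a resolution $0\to Q_1\to Q_0\to U\to0$ by finitely generated projective left $C$-modules. By Lemma 5 the result is an exact sequence $0\to B\to U_0\to U_1\to0$ with $U_0,U_1\in\operatorname{add}U_B$. We also have $\operatorname{pd}U_B\le1$ and $\operatorname{Ext}^1_B(U,U)=0$, so the tilting theorem applies. ∎

**The graded case.** To obtain [QWZ, Theorem 0.6], take $\partial=\operatorname{GKdim}$ and forget the gradings. The proof also works if the Auslander and Cohen–Macaulay conditions are imposed only on graded modules. In that case one uses graded sub-bimodules, graded free resolutions and pseudo-isomorphisms of degree zero throughout. Then $U$ and $E$ are graded, and in Lemma 5 it suffices to split the homogeneous extensions $0\to U(n)\to X\to U\to0$, which the same argument does.
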